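\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{cons}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
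\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{On homological equivalence for integral Weil cohomologies over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over a finite field of characteristic $p$, a cycle which is trivial in an integral Weil cohomology of odd residue characteristic $\ell\neq p$ is trivial in $\ell$-adic cohomology. To this end we characterize $\ell$-adic homological equivalence by congruences on zeta functions, using a version of Deligne's gcd theorem for polarizations that converge $\ell$-adically to an arbitrary divisor class.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $k=\F_q$ be a finite field of characteristic $p$ with algebraic closure $\bar k$, and let $X$ be a smooth projective variety over $k$. We write $F$ for its Frobenius endomorphism and $H^i_\ell(X)$ for the \'etale cohomology group $H^i(X_{\bar k},\Q_\ell)$, where $\ell\ne p$ is a prime. Let $H$ be any other Weil cohomology satisfying the weak Lefschetz theorem. Katz and Messing \cite{KM} deduced from Deligne's work that $F$, and then every algebraic self-correspondence of degree zero, has the same characteristic polynomial on $H^i(X)$ as on $H^i_\ell(X)$.

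Characteristic polynomials do not distinguish a nilpotent operator from zero. The theorem of Katz and Messing therefore leaves undecided whether the Jordan form of $F$, the rank of a correspondence, or the vanishing of a cycle class depends on $H$. All three questions are contained in the following consequence of Grothendieck's standard conjectures (see \cite{Gro69}, \cite{Kle68} and \cite[\S2]{Tat94}).

\begin{conj}\label{conj}
An algebraic cycle with rational coefficients is homologically trivial for $H$ if and only if it is homologically trivial for $H_\ell$.
\end{conj}

The conjecture holds for zero-cycles and for divisors, where all homological equivalences agree with numerical equivalence. For abelian varieties, Clozel \cite{Clo99} identified $\ell$-adic homological equivalence with numerical equivalence for a set of primes $\ell$ of positive density. More recently, Broe \cite{Bro26} proved that the two agree on abelian fourfolds, and the Tate and Hodge standard conjectures for abelian varieties over finite fields were obtained in \cite{OAI26}. For general varieties, van Dobben de Bruyn \cite{vDdB} showed that the case $H=H_{\ell'}$ is equivalent to the independence of $\ell$ of the compactly supported Betti numbers of all varieties. We know of no earlier result giving either implication of Conjecture \ref{conj} for all varieties, apart from theories that are linked to $H_\ell$ by a comparison map.

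In this paper we prove one of the two implications, for all varieties and in all codimensions, when $H$ has an integral structure at $\ell$. This means that the groups $H^i(X)$ contain functorial lattices, over a valuation ring of residue characteristic $\ell$, on which Poincar\'e duality and the weak Lefschetz theorem still hold (Definition \ref{dfn:integral}). No relation with the \'etale topology is assumed.

\begin{thm}[Theorem \ref{thm:main}, Corollary \ref{cor:rank}]\label{intro:main}
Let $\ell\neq p$ be an odd prime and let $H$ be an $\ell$-integral Weil cohomology over $\bar k$.
\begin{enumerate}
\item A cycle which is homologically trivial for $H$ is homologically trivial for $H_\ell$.
\item The rank of an algebraic correspondence on $H^i_\ell(X)$ is at most its rank on $H^i(X)$.
\item If $F$ is semisimple on $H^i(X)$, then it is semisimple on $H^i_\ell(X)$.
\end{enumerate}
\end{thm}

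Since $H_\ell$ is itself $\ell$-integral, it defines the coarsest homological equivalence among all such theories. This falls short of Conjecture \ref{conj}: we do not prove the opposite implication, and we do not compare two different primes. The proof extends the method of Katz and Messing, which we review first.

\subsection{Review of the argument of Katz and Messing}
Suppose that $X$ has dimension $d+1$ and that the characteristic polynomials of $F$ have been compared in dimension at most $d$. The induction step has three parts.
\begin{enumerate}[(A)]
\item\label{stepA} The weak Lefschetz theorem and Poincar\'e duality settle all degrees except $d$, $d+1$ and $d+2$. By the trace formula, it is then enough to control the eigenvalues on $H^d(X)$.
\item\label{stepB} If $\alpha$ is an eigenvalue on $H^d(X)$, then $\alpha^m$ is an eigenvalue on $H^d(D)$ for every smooth hyperplane section $D$ over $\F_{q^m}$.
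\item\label{stepC} By Deligne's gcd theorem \cite[\S4.5]{Del80}, the vanishing parts of the groups $H^d_\ell(D)$ have no such common eigenvalue. Hence $\alpha$ comes from $H^d_\ell(X)$.
\end{enumerate}
Two things prevent this argument from detecting cycles. Step \eqref{stepC} says that the vanishing cohomology retains no eigenvalue of $X$, so that nothing beyond $H^d(X)$ is left to read off. Moreover, the only cycle that enters the argument is a hyperplane section. We deal with these two points in turn.

\subsection{A gcd theorem for limits of polarizations}
The hard Lefschetz theorem fails modulo $\ell^n$, and the kernel of the Lefschetz operator modulo $\ell^n$ is a constant submodule of the vanishing cohomology. So the vanishing cohomology does retain some eigenvalues of $X$, in the form of congruences. Since every divisor class is an $\ell$-adic limit of very ample ones, these congruences give information on divisor classes that are far from ample.

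Let $d$ be odd, let $L$ be any line bundle on $X$, and let $A$ be an ample one. We put $L_n=(L\otimes A^{\otimes\ell^n})^{\otimes2}$. For a smooth divisor $D\in|L_n|$ over $\F_{q^m}$, let $P_D\in\Z[T]$ be the characteristic polynomial of Frobenius on its vanishing cohomology. It is determined by the zeta functions of $D$ and $X$.

\begin{thm}[Theorem \ref{thm:gcd}]\label{intro:gcd}
Let $\ell\ne p$ be odd, let $\alpha\in\bar\Z_\ell^\times$ and let $\kappa\ge0$. The following are equivalent.
\begin{enumerate}
\item The multiplicity of $\alpha$ as an eigenvalue of $F$ on the kernel of $L\colon H^d_\ell(X)\to H^{d+2}_\ell(X)$ is at least $\kappa$.
\item For every $r$ and all sufficiently large $n$, the polynomial $(T-\alpha^m)^\kappa$ divides $P_D$ modulo $\ell^r$, for all $m$ and all smooth $D\in|L_n|$ over $\F_{q^m}$.
\end{enumerate}
\end{thm}

The implication from (1) to (2) is the analogue of Step \eqref{stepB}, and it holds for every $\ell$-integral theory. The converse is the analogue of Step \eqref{stepC}. It requires control of the monodromy groups that is uniform in $n$, although the vanishing lattices have unbounded rank and, in general, unbounded discriminant. We obtain it in Section \ref{sec:monodromy} from a $\Z_\ell$-version of Janssen's theorem on vanishing lattices \cite{Jan83}.

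The closest earlier result is due to Gabber \cite{Gab83}, who used a version of the gcd theorem modulo $\ell$ to show that $H^*(X_{\bar k},\Z_\ell)$ is torsion-free for almost all $\ell$. There the polarization is fixed and $\ell$ grows, whereas here $\ell$ is fixed and the polarization varies.

\subsection{Cycles and kernels of divisor classes}
In Section \ref{sec:cycles} we show that kernels of divisor classes detect arbitrary cycles.

\begin{thm}[Proposition \ref{prop:encode}]\label{intro:encode}
Let $z$ be a cycle on a smooth projective variety $Y$ over $\bar k$ with hyperplane class $h_Y$. There are a smooth projective variety $X$ of even dimension $d+1$, a line bundle $L$ on $X$ and an integer $e$ with the following property. In every Weil cohomology $H$ in which $h_Y\cdot z$ is trivial, we have
\[
\dim\ker\big(L\colon H^d(X)\to H^{d+2}(X)\big)\le e,
\]
with equality if and only if $z$ is trivial.
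\end{thm}

The variety $X$ is a complete intersection in the projectivization of a vector bundle whose Chern character involves $z$. The class $L$ is chosen so that all contributions to one block of its intersection form cancel, except for that of $z$.

\subsection{Remarks on the main theorem}
The two theorems are combined in Section \ref{sec:proof}. They also give a criterion for the vanishing of an $\ell$-adic cycle class that involves only numbers of points (Corollary \ref{cor:points}).

We do not know an $\ell$-integral theory that is not a form of $H_\ell$, and Theorem \ref{intro:main} explains why one would be valuable. Homological and numerical equivalence agree for $H_\ell$ as soon as they agree for a single $\ell$-integral theory, and likewise for the Grothendieck--Serre conjecture on the semisimplicity of $F$. There is an explicit theory with semisimple Frobenius that satisfies all our axioms except possibly the integral weak Lefschetz property. The Grothendieck--Serre conjecture is therefore equivalent to this one property (Corollary \ref{cor:gr}). In particular, that axiom cannot be removed from Theorem \ref{intro:main} without proving the conjecture.

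\section{Integral Weil cohomologies}\label{sec:weil}
Throughout the paper, $\ell$ is an odd prime different from $p$. Varieties are smooth and projective, and cycles have rational coefficients. The cohomology of a variety over a finite field means that of its base change to $\bar k$. We use the same letter for a line bundle and its first Chern class.

\subsection{Weil cohomologies}
By a \emph{Weil cohomology} we mean a theory $H$ on varieties over $\bar k$, with coefficients in a field $E$ of characteristic zero, which satisfies the axioms of \cite[\S1.2]{Kle68} (Poincar\'e duality, the K\"unneth formula and a cycle map $\cl_H$) and the weak Lefschetz theorem. The latter says that, for a smooth very ample divisor $D\subset X$, the restriction $H^i(X)\to H^i(D)$ is bijective for $i<\dim D$ and injective for $i=\dim D$. We fix an isomorphism $\Z_\ell(1)\cong\Z_\ell$ over $\bar k$, so that $H_\ell$ is a Weil cohomology in this sense.

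\begin{thm}[{\cite[Theorem 1, Corollary 1 and Theorem 2]{KM}, \cite{Del74,Del80}}]\label{thm:KM}
Let $H$ be a Weil cohomology and let $X$ be a variety over $k$.
\begin{enumerate}
\item The polynomial $\det(T-F\mid H^i(X))$ has integer coefficients and is independent of $H$. Its roots have complex absolute value $q^{i/2}$.
\item The hard Lefschetz theorem holds for $H$.
\item The projector of $H^*(X)$ onto $H^i(X)$ is given by a polynomial in $F$ with rational coefficients, which can be chosen independently of $H$.
\end{enumerate}
\end{thm}

In particular, the eigenvalues of $F$ are algebraic integers dividing a power of $q$.

\subsection{Integral structures}
\begin{dfn}\label{dfn:integral}
Let $\mcO$ be a valuation ring of rank one with fraction field $E$ of characteristic zero and residue characteristic $\ell$. An \emph{$\ell$-integral Weil cohomology} is a Weil cohomology $H$ with coefficients in such a field $E$, together with finitely generated $\mcO$-submodules $H^i(X)_\mcO$ spanning $H^i(X)$, subject to the following conditions.
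\begin{enumerate}[(a)]
\item\label{ax:a} Pullbacks preserve the submodules $H^i(-)_\mcO$.
\item\label{ax:b} If $D$ is connected of dimension $d$, the Poincar\'e pairing restricts to a perfect pairing on the $\mcO$-module $H^d(D)_\mcO$.
\item\label{ax:c} If $D\subset X$ is a smooth very ample divisor of dimension $d$, the cokernel of the restriction $H^d(X)_\mcO\to H^d(D)_\mcO$ is torsion-free.
\end{enumerate}
\end{dfn}

Finitely generated torsion-free $\mcO$-modules are free. Thus the map in \eqref{ax:c} is a split injection of free modules.

\begin{exm}\label{exm:etale}
The theory $H_\ell$ is $\ell$-integral, with the lattices $H^i(X,\Z_\ell)/\mathrm{torsion}$. Conditions \eqref{ax:a} and \eqref{ax:b} are standard. For \eqref{ax:c}, the cokernel of $H^d(X,\Z_\ell)\to H^d(D,\Z_\ell)$ embeds in $H^{d+1}_c(X\setminus D,\Z_\ell)$. This group is torsion-free, because $X\setminus D$ is smooth and affine and so $H^d_c(X\setminus D,\Z/\ell)=0$. The torsion of $H^d(D,\Z_\ell)$ then lies in the image of $H^d(X,\Z_\ell)$, so dividing by torsion does not change the cokernel.
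\end{exm}

\section{Monodromy of vanishing lattices}\label{sec:monodromy}
In this section we show that the monodromy group of a Lefschetz pencil contains every transvection along the vanishing lattice, even when this lattice is not unimodular.

\subsection{Groups generated by transvections}
Let $\Lambda$ be a finite free $\Z_\ell$-module with a perfect alternating form $\langle-,-\rangle$. For $v\in\Lambda$ and $x\in\Z_\ell$ we put
\[
T_v^x(y)=y+x\langle y,v\rangle v.
\]
The next lemma is an analogue of the results of \cite{Jan83} over $\Z$. It is simpler because $2$ is invertible, and we give a direct proof.

\begin{lemma}\label{lem:transvections}
Let $\Delta\subset\Lambda$ be a subset with span $\Ev$, and let $G\subset\Sp(\Lambda)$ be the closed subgroup generated by the $T_\delta^x$ with $\delta\in\Delta$ and $x\in\Z_\ell$. Assume that the elements of $\Delta$ are conjugate under $G$ up to sign, and that the form on $\Ev$ is nonzero modulo $\ell$. Then $T_v^x\in G$ for all $v\in\Ev$ and $x\in\Z_\ell$.
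\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $v\in\Ev$ such that $T_v^x\in G$ for all $x$. It is closed, it contains $\Delta$, and it is stable under $G$ and under multiplication by scalars. It has two further properties.
\begin{enumerate}[(i)]
\item\label{it:unit} If $u,v\in\Sigma$ and $\langle u,v\rangle$ is a unit, then $\Z_\ell u+\Z_\ell v\subset\Sigma$. Indeed, the $T_u^x$ and $T_v^x$ generate the group $\SL_2(\Z_\ell)$ of this plane, acting trivially on its orthogonal complement. This group is transitive on the primitive vectors of the plane.
\item\label{it:iso} If $\langle u,w\rangle=0$ and $u,u+w,u-w\in\Sigma$, then $\Z_\ell u+\Z_\ell w\subset\Sigma$. Indeed, write $T_v^x=1+xN_v$. For $v$ in this submodule, the operators $N_v$ have pairwise products zero. As $N_v$ is quadratic in $v$ and $\ell$ is odd, each of them is a $\Z_\ell$-linear combination of $N_u$, $N_{u+w}$ and $N_{u-w}$.
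\end{enumerate}

By assumption there are $e\in\Delta$ and $f\in\Sigma$ with $\langle e,f\rangle=1$. Let $\Pi$ be the plane they span, and put
\[
W=\{w\in\Ev\cap\Pi^\perp : e+w\in\Sigma\}.
\]
Since $G$ contains $\SL(\Pi)$, we may replace $e$ in this definition by any primitive vector $y\in\Pi$. For $w\in W$, the vectors $y$, $y+w$ and $y-w=-(-y+w)$ then lie in $\Sigma$. By \eqref{it:iso} we get $\Pi+\Z_\ell w\subset\Sigma$, and in particular $\Z_\ell w\subset W$. If $w,w'\in W$, one of the two numbers $\langle e+w,\pm f+w'\rangle=\pm1+\langle w,w'\rangle$ is a unit. For that sign, \eqref{it:unit} gives $e\pm f+w+w'\in\Sigma$, so $w+w'\in W$. Hence $\Ev_1=\Pi\oplus W$ is a submodule contained in $\Sigma$.

Let $\Sigma_1$ be the closed set of $v\in\Sigma$ with $\langle v,\Ev_1\rangle=\Z_\ell$. We claim that $\Sigma_1\subset\Ev_1$. Write $v=y+w$ with $y\in\Pi$ and $w\in\Pi^\perp$. If $y$ is primitive, then $w\in W$. Otherwise there is $w'\in W$ such that $\langle w,w'\rangle$ is a unit. Then $\langle v,e+w'\rangle$ is a unit, so $v+e+w'\in\Sigma$ by \eqref{it:unit}. This vector has a primitive component in $\Pi$, so it lies in $\Ev_1$, and so does $v$.

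Next, each $T_\delta^x$ with $\delta\in\Delta$ preserves $\Sigma_1$. If $\delta\in\Sigma_1$, then $\delta\in\Ev_1$, so $T_\delta^x$ preserves both $\Sigma$ and $\Ev_1$. If $\delta\notin\Sigma_1$, then $T_\delta^x(v)\equiv v$ modulo $\ell$ for all $v\in\Ev_1$, which again suffices. Thus $G$ preserves $\Sigma_1$. Since $e\in\Sigma_1$, we obtain $\Delta\subset\Sigma_1\subset\Ev_1$, and therefore $\Ev=\Ev_1\subset\Sigma$.
\end{proof}

We also need a form of Witt's theorem. A submodule of $\Lambda$ is called \emph{unimodular} if the form is perfect on it.

\begin{lemma}\label{lem:witt}
Let $\Ev\subset\Lambda$ be a submodule. Every isometry between two unimodular submodules of $\Ev$ is the restriction of a product of transvections $T_v^x$ with $v\in\Ev$.
\end{lemma}

\begin{proof}
We choose a symplectic basis of the source and argue by induction, replacing $\Ev$ by the orthogonal complement of a hyperbolic plane. It is then enough to move a pair $(e,f)$ in $\Ev$ with $\langle e,f\rangle=1$ to another such pair $(e',f')$.

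If $\langle a,b\rangle$ is a unit with inverse $x$, then $T_{b-a}^x(a)=b$. One of $f$, $f'$ and $f+f'$ pairs to a unit with both $e$ and $e'$. Hence two transvections move $e$ to $e'$, and we may assume $e=e'$. If $\langle f,f'\rangle$ is a unit, we move $f$ to $f'$ directly. Otherwise we move $f$ to $f+e$ and then $f+e$ to $f'$. These last transvections are along vectors orthogonal to $e$, so they fix $e$.
\end{proof}

\subsection{Lefschetz pencils}
Let $X$ be a connected variety over $\bar k$ of dimension $d+1$, with $d$ odd, and let $L$ be the square of a very ample line bundle. For a smooth divisor $D\in|L|$, we use the following notation.

\begin{notation}\label{not:lattices}
We put $\Lambda=H^d(D,\Z_\ell)/\mathrm{torsion}$ and $M=H^d(X,\Z_\ell)/\mathrm{torsion}$. By Example \ref{exm:etale}, the cup product is a perfect alternating form on $\Lambda$, and $M$ is a direct summand of the module $\Lambda$. We let $V\subset\Lambda$ be the orthogonal of $M$, and $\Ev\subset\Lambda$ the image of the kernel of the Gysin map $H^d(D,\Z_\ell)\to H^{d+2}(X,\Z_\ell)$.
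\end{notation}

We recall the facts we need from \cite[Expos\'es XVII and XVIII]{SGA7}, \cite[\S5]{Del74} and, for $\Z_\ell$-coefficients, \cite[\S\S4.2--4.3]{Del80}. A general pencil in $|L|$ is a Lefschetz pencil. Let $D$ be a smooth member, and let $\Delta\subset\Lambda$ be the set of all vanishing cycles. Then the monodromy group of the pencil is topologically generated by the $T_\delta^x$ with $\delta\in\Delta$ and $x\in\Z_\ell$. The elements of $\Delta$ are conjugate up to sign under this group, and they span $\Ev$. As $d$ is odd, these statements hold in every characteristic. Lemma \ref{lem:transvections} now gives the following.

\begin{cor}\label{cor:monodromy}
If the form on $\Ev$ is nonzero modulo $\ell$, the geometric monodromy group of the family of smooth members of $|L|$ contains $T_v^x$ for all $v\in\Ev$ and $x\in\Z_\ell$.\qed
\end{cor}

The difference between $\Ev$, $V$ and $\Lambda$ is bounded in terms of $X$ alone.

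\begin{lemma}\label{lem:bounded}
Suppose that $H^{d+2}(X,\Z_\ell)$ is generated by $r$ elements, and that its torsion is killed by $\ell^b$. Then $\ell^bV\subset\Ev\subset V$. If $\Lambda$ has rank greater than $2r$, then $\Ev$ contains a nonzero unimodular submodule $U$ of corank $2r$ in $\Lambda$.
\end{lemma}

\begin{proof}
By the projection formula and Poincar\'e duality, a class in $H^d(D,\Z_\ell)$ maps to $V$ if and only if its Gysin image is torsion. This proves the first assertion.

The Gysin map is surjective since $X\setminus D$ is affine. Hence $\Lambda/\Ev$ is generated by $r$ elements, and the image of $\Ev$ in $\Lambda/\ell$ has codimension at most $r$. The radical of this image has dimension at most $r$. So the image contains a nondegenerate subspace of codimension at most $2r$ in $\Lambda/\ell$, and then one of codimension exactly $2r$. We obtain $U$ by lifting a basis of this subspace to $\Ev$.
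\end{proof}

\section{The gcd theorem for limits of polarizations}\label{sec:gcd}
Let $X$ be a geometrically connected variety over $k$ of dimension $d+1$, with $d$ odd. We fix a line bundle $L$ and an ample line bundle $A$ on $X$, and we put
\[
L_n=(L\otimes A^{\otimes\ell^n})^{\otimes2}.
\]
We only consider $n$ so large that $L\otimes A^{\otimes\ell^n}$ is very ample. Let $S_n\subset|L_n|$ be the open subscheme of smooth divisors. For $D\in S_n(\F_{q^m})$ with Frobenius endomorphism $F_D$, we set
\[
P_D(T)=\frac{\det(T-F_D\mid H^d(D))}{\det(T-F^m\mid H^d(X))}.
\]
By Theorem \ref{thm:KM}, this is a monic polynomial in $\Z[T]$ which is determined by the zeta functions of $D$ and $X$. By the hard Lefschetz theorem, it is the characteristic polynomial of $F_D$ on the orthogonal of $H^d(X)$ in $H^d(D)$, for every Weil cohomology $H$.

\begin{dfn}\label{dfn:kappa}
Let $P\in\bar\Z_\ell[T]$, $\beta\in\bar\Z_\ell$ and $\kappa\ge0$. We write $P(\beta+T)=\sum_ja_jT^j$ and put $\|P\|_{\beta,\kappa}=\max_{j<\kappa}|a_j|$, which is $0$ for $\kappa=0$. For $\alpha\in\bar\Z_\ell^\times$ we put
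\[
c_n(\alpha,\kappa)=\sup\big\{\|P_D\|_{\alpha^m,\kappa} : m\ge1,\ D\in S_n(\F_{q^m})\big\}.
\]
We let $\kappa_\ell(X,L,\alpha)$ be the supremum of the integers $\kappa$ such that $c_n(\alpha,\kappa)\to0$ as $n\to\infty$.
\end{dfn}

\begin{rmk}\label{rmk:norm}
We have $\|P\|_{\beta,\kappa}\le|\ell^r|$ if and only if $(T-\beta)^\kappa$ divides $P$ modulo $\ell^r$. If $Q\in\bar\Z_\ell[T]$ and $Q(\beta)$ is a unit, then $Q$ is invertible in $\bar\Z_\ell[T]/(T-\beta)^\kappa$, and so $\|PQ\|_{\beta,\kappa}=\|P\|_{\beta,\kappa}$.
\end{rmk}

For a Weil cohomology $H$ we write
\[
K_H(X,L)=\ker\big(L\colon H^d(X)\to H^{d+2}(X)\big),
\]
and we write $K_\ell(X,L)$ when $H=H_\ell$. This space is stable under $F$, because $F^*L=qL$. It is the radical of the form $(u,u')\mapsto\int_Xuu'L$.

\subsection{The congruences}
Let $H$ be $\ell$-integral. We normalize the absolute value of $E$ so that it extends the $\ell$-adic one, and we identify $\bar\Q_\ell$ with a subfield of an algebraic closure of the completion of $E$. The eigenvalues of $F$ on $H^d(X)$ then lie in $\bar\Z_\ell^\times$.

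\begin{prop}\label{prop:lower}
Let $H$ be an $\ell$-integral Weil cohomology. The multiplicity $\kappa$ of $\alpha$ as an eigenvalue of $F$ on $K_H(X,L)$ is at most $\kappa_\ell(X,L,\alpha)$.
\end{prop}

\begin{proof}
Put $M=H^d(X)_\mcO$ and $K=M\cap K_H(X,L)$. Then $K$ is a direct summand of the module $M$. Choose $n_0$ such that $\ell^{n_0}\int_Xuu'A\in\mcO$ for all $u,u'\in M$. Let $n>n_0$, and put $\varpi=\ell^{n-n_0}$.

Let $D\in S_n(\F_{q^m})$, let $\Lambda=H^d(D)_\mcO$, and let $V$ be the orthogonal of $M$ in $\Lambda$. By \eqref{ax:a}, the operator $F_D$ preserves $\Lambda$. It is a similitude which restricts to $F^m$ on $M$, so it preserves $V$. By \eqref{ax:b} and \eqref{ax:c}, the pairing gives a split exact sequence of $\mcO$-modules
\[
0\to V\to\Lambda\to M^\vee\to0.
\]
For $u\in K$ and $u'\in M$ we have
\[
\int_Duu'=2\int_Xuu'L+2\ell^n\int_Xuu'A\ \in\ \varpi\mcO.
\]
Hence $K/\varpi$ is contained in the kernel $V/\varpi$ of $\Lambda/\varpi\to M^\vee/\varpi$. By \eqref{ax:c} it is a free direct summand of $\Lambda/\varpi$, and so also of $V/\varpi$. It is stable under $F_D$. Therefore $\det(T-F^m\mid K)$ divides $P_D$ modulo $\varpi$. As $(T-\alpha^m)^\kappa$ divides $\det(T-F^m\mid K)$, we get $c_n(\alpha,\kappa)\le|\ell^{n-n_0}|$.
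\end{proof}

\subsection{Sharpness for \'etale cohomology}
For $H_\ell$ there are no further congruences.

\begin{thm}\label{thm:gcd}
For every $\alpha\in\bar\Z_\ell^\times$, the number $\kappa_\ell(X,L,\alpha)$ is the multiplicity of $\alpha$ as an eigenvalue of $F$ on $K_\ell(X,L)$.
\end{thm}

\begin{proof}
Let $\kappa$ be this multiplicity. By Proposition \ref{prop:lower} and Example \ref{exm:etale}, it is enough to show that $c_n(\alpha,\kappa+1)$ does not tend to $0$.

Since $\alpha$ is a unit, we can choose $a\in\{0,1\}$ such that $Q(T)=T^2-aT+q^d$ takes a unit value at $\alpha$. Every symplectic space over $\Z_\ell$ or $\Q_\ell$ has a similitude with multiplier $q^d$ whose characteristic polynomial is a power of $Q$. Indeed, we may use the companion matrix of $Q$ on each hyperbolic plane of a symplectic basis.

\emph{Step 1: reduction to bounded rank.}
For each $n$, choose a geometric point of $S_n$ on a general pencil, and let $\Lambda_n$, $V_n$, $\Ev_n$ and $M$ be as in Notation \ref{not:lattices}. The arithmetic fundamental group $\pi_1(S_n)$ acts on $\Lambda_n$ and preserves the other three modules. Let $\deg\colon\pi_1(S_n)\to\hat\Z$ be the degree map, normalized so that the geometric Frobenius of $k$ has degree $1$. An element $\gamma$ acts on $\Lambda_n$ as a similitude with multiplier $q^{d\deg\gamma}$, and on $M$ as $F^{\deg\gamma}$. Let $G_n\subset\Sp(\Lambda_n)$ be the image of the kernel of $\deg$.

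The Euler characteristic of a smooth member of $|L_n|$ is a polynomial of degree $d+1$ in $\ell^n$. Its Betti numbers outside degree $d$ do not depend on $n$. So the rank of $\Lambda_n$ tends to infinity. For large $n$, Lemma \ref{lem:bounded} gives a nonzero unimodular submodule $U_n\subset\Ev_n$ of corank $2r$ in $\Lambda_n$, and $\ell^bV_n\subset\Ev_n$, with $r$ and $b$ independent of $n$. By Corollary \ref{cor:monodromy}, the group $G_n$ contains all transvections along $\Ev_n$.

Let $\psi_n$ be a similitude of $U_n$ with multiplier $q^d$ whose characteristic polynomial is a power of $Q$, and let $\gamma\in\pi_1(S_n)$ have degree $1$. Then $\psi_n\gamma^{-1}$ is an isometry from $\gamma(U_n)\subset\Ev_n$ to $U_n$. By Lemma \ref{lem:witt}, it is induced by an element of $G_n$. We thus find $\gamma_n\in\pi_1(S_n)$ of degree $1$ which preserves $U_n$ and acts on it as $\psi_n$.

Let $\Lambda_n'$ be the orthogonal complement of $U_n$. It contains $M$ and is stable under $\gamma_n$. We have $V_n=V_n'\oplus U_n$, where $V_n'$ is the orthogonal of $M$ in $\Lambda'_n$.

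\emph{Step 2: passage to the limit.}
We identify each $\Lambda_n'$ with the standard symplectic module $\Lambda'=\Z_\ell^{2r}$. This gives split injections $\iota_n\colon M\to\Lambda'$ and similitudes $\Phi_n=\gamma_n|_{\Lambda'}$ such that
\[
\Phi_n\iota_n=\iota_nF,\qquad\langle\iota_nu,\iota_nu'\rangle=2\int_Xuu'(L+\ell^nA).
\]
By compactness, we may pass to a subsequence along which $\iota_n\to\iota$ and $\Phi_n\to\Phi$. Then $\iota$ is a split injection, $\Phi$ is a similitude with multiplier $q^d$, and
\[
\Phi\iota=\iota F,\qquad\langle\iota u,\iota u'\rangle=2\int_Xuu'L.
\]
Let $V'$ be the orthogonal of $\iota(M)$ in $\Lambda'$. The modules $V'_n$ are the kernels of surjections $\Lambda'\to M^\vee$ which converge to a surjection with kernel $V'$. So for large $n$ there are $\theta_n\in\GL(\Lambda')$ with $\theta_n(V')=V_n'$ and $\theta_n\to1$.

The radical of $V'\otimes\Q_\ell$ is its intersection with $\iota(M)\otimes\Q_\ell$, which is $\iota(K_\ell(X,L))$. Let $\bar V$ be the quotient by this radical. It is a symplectic space, possibly zero, on which $\Phi$ acts as a similitude.

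\emph{Step 3: choice of a monodromy element.}
The transvections $T_v^x$ with $v\in\ell^bV'$ and $x\in\Z_\ell$ preserve $V'$ and fix its radical pointwise. The group they generate has Zariski dense image in $\Sp(\bar V)$, because its closure contains all transvections. The regular function $g\mapsto\det(\alpha-g\Phi\mid\bar V)$ is not identically zero on $\Sp(\bar V)$, since for some $g$ the characteristic polynomial of $g\Phi$ is a power of $Q$. Hence there is a finite product
\[
g=\prod_jT_{v_j}^{x_j},\qquad v_j\in\ell^bV',
\]
such that $\alpha$ is not an eigenvalue of $g\Phi$ on $\bar V$. The polynomial $R=\det(T-g\Phi\mid V')$ then vanishes at $\alpha$ to order exactly $\kappa$. Put $\varepsilon=\|R\|_{\alpha,\kappa+1}>0$.

Let $g_n=\prod_jT_{\theta_nv_j}^{x_j}$. The vectors $\theta_nv_j$ lie in $\ell^bV_n'\subset\Ev_n$. So $g_n$ belongs to $G_n$ and acts trivially on $U_n$. The characteristic polynomial of $g_n\gamma_n$ on $V_n$ is the product of a power of $Q$ and of $R_n=\det(T-g_n\Phi_n\mid V_n')$, and $R_n\to R$. By Remark \ref{rmk:norm}, for all large $n$ in our subsequence,
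\[
\|\det(T-g_n\gamma_n\mid V_n)\|_{\alpha,\kappa+1}=\|R_n\|_{\alpha,\kappa+1}=\varepsilon.
\]

\emph{Step 4: approximation by Frobenius elements.}
The powers $\alpha^t$ are defined and continuous for $t\in\hat\Z$, as $\alpha$ is a unit in a finite extension of $\Q_\ell$. Thus
\[
\gamma\mapsto\|\det(T-\gamma\mid V_n)\|_{\alpha^{\deg\gamma},\kappa+1}
\]
is a continuous class function on $\pi_1(S_n)$. It takes the value $\varepsilon$ by Step 3. At the geometric Frobenius of a closed point $D$ of degree $m$, its value is $\|P_D\|_{\alpha^m,\kappa+1}$. These Frobenius classes are dense by Chebotarev's theorem \cite{Ser65}. We conclude that $c_n(\alpha,\kappa+1)\ge\varepsilon$ for infinitely many $n$.
\end{proof}

By Remark \ref{rmk:norm}, this is Theorem \ref{intro:gcd}. Together with Proposition \ref{prop:lower}, it yields the comparison that we will use.

\begin{cor}\label{cor:kernels}
Let $H$ be an $\ell$-integral Weil cohomology. Then the characteristic polynomial of $F$ on $K_H(X,L)$ divides that on $K_\ell(X,L)$. In particular, $\dim K_H(X,L)\le\dim K_\ell(X,L)$.\qed
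\end{cor}

\section{Cycles and kernels of divisor classes}\label{sec:cycles}
In this section we work over $\bar k$. Let $Y$ be a connected variety with a very ample class $h_Y$, and let $z$ be a cycle of dimension $s$ on $Y$. We put $d=2s+1$. The two constructions below involve no cohomology theory.

\begin{cons}\label{cons:gamma}
Let $C$ be an elliptic curve with origin $0$, and let $f_1,f_2$ be the two rulings of $\PP^1\times\PP^1$. We put
\[
B=Y\times(\PP^1\times\PP^1)^s\times C\times C\times\PP^{d}.
\]
On $B$ we consider the cycle
\[
\Gamma=z\times w\times(\Delta_C-C\times0-0\times C)\times\mathrm{pt},\qquad w=(f_1-f_2)^{\times s}.
\]
It has dimension $d$ and codimension $c=\dim B-d>d$, so $\Gamma^2=0$. Let $h$ be the ample class on $B$ obtained by adding the pullbacks of $h_Y$, of $f_1+f_2$ from each factor $\PP^1\times\PP^1$, of the origin from each factor $C$, and of a hyperplane of $\PP^d$. All these summands except the first have zero product with $\Gamma$. Hence $h\Gamma$ is obtained from $\Gamma$ by replacing $z$ with $h_Yz$.
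\end{cons}

\begin{lemma}\label{lem:form}
Let $H$ be a Weil cohomology with $\cl_H(h_Yz)=0$. Let $\Prim^i\subset H^i(B)$ denote the primitive part with respect to $h$. The form $Q_\Gamma(u,u')=\int_Buu'\Gamma$ vanishes on $\Prim^d$ if and only if $\cl_H(z)=0$.
\end{lemma}

\begin{proof}
If $\cl_H(z)=0$, then $\cl_H(\Gamma)=0$. Otherwise, choose $y\in H^{2s}(Y)$ with $\int_Yyz\neq0$, and $\eta,\eta'\in H^1(C)$ with $\int_C\eta\eta'\ne0$. Let $\eta_1$ and $\eta_2'$ be their pullbacks from the first and the second factor $C$. The classes $y\eta_1$ and $w\eta_2'$ have degree $d$, and
\[
Q_\Gamma(y\eta_1,w\eta'_2)=(-2)^s\int_Yyz\int_C\eta\eta'\neq0.
\]
Since $h\Gamma$ is trivial in $H$, the subspace $hH^{d-2}(B)$ lies in the radical of $Q_\Gamma$. It is a complement to $\Prim^d$, so $Q_\Gamma$ is nonzero on $\Prim^d$.
\end{proof}

\begin{cons}\label{cons:X}
The Chern character identifies $K_0(B)_\Q$ with $\CH^*(B)_\Q$ \cite[Example 15.2.16]{Ful98}. So there are vector bundles $\mcE_1,\mcE_2$ and an integer $m\neq0$ with $\ch(\mcE_1)-\ch(\mcE_2)=m\Gamma$. Choose a surjection $\mcO_B(-ah)^{\oplus N}\to\mcE_2$ with $N\ge1$, and let $\mcE_3$ be its kernel. For a large integer $t>0$, the bundle
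\[
\mcE=(\mcE_1\oplus\mcE_3)\otimes\mcO_B((a+t)h)
\]
is ample of rank $N$, and
\begin{equation}\label{eq:ch}
\ch(\mcE)=N\exp(th)+m\Gamma\exp((a+t)h).
\end{equation}
Let $\pi\colon W=\PP(\mcE)\to B$ be the bundle of rank one quotients, with its ample tautological class $\xi$. Its dimension is $d+c+N-1$. We let $X\subset W$ be a smooth complete intersection of $c+N-2$ general members of a very ample multiple of $\xi$. It is connected of dimension $d+1$.

Define positive integers $\sigma_j$ by $(1-tT)^{-N}=\sum_j\sigma_jT^j$. We let $L$ be the line bundle on $X$ with class
\[
L=\sigma_{c-1}\xi-\sigma_ch.
\]
\end{cons}

\begin{prop}\label{prop:encode}
There is an integer $e$ such that, for every Weil cohomology $H$ with $\cl_H(h_Yz)=0$, we have $\dim K_H(X,L)\le e$, with equality if and only if $\cl_H(z)=0$.
\end{prop}

\begin{proof}
We compute in $H$, where $h\Gamma=\Gamma^2=0$. The classes $s_j=\pi_*\xi^{N-1+j}$ are the complete symmetric functions of the Chern roots of $\mcE$. By \eqref{eq:ch},
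\begin{equation}\label{eq:segre}
\sum_js_j=\exp\Big(\sum_{i\ge1}(i-1)!\,\ch_i(\mcE)\Big)=\sum_j\sigma_jh^j+\mu\Gamma,\qquad\mu=(c-1)!\,m\ne0.
\end{equation}

The weak Lefschetz theorem identifies $H^d(X)$ with $H^d(W)$. It identifies $K_H(X,L)$ with the radical of the form
\[
Q(v,v')=\int_Wvv'\xi^{c+N-2}(\sigma_{c-1}\xi-\sigma_ch).
\]
Let $R_j$ be the $\Q$-vector space with basis the monomials $\xi^ih^{j-i}$ for $0\le i\le\min(j,N-1)$. The projective bundle formula and the Lefschetz decomposition on $B$ give
\[
H^d(W)=\bigoplus_{j\ge0}\Prim^{d-2j}\otimes_\Q R_j.
\]
For $u\otimes\rho$ in the summand of index $j$ and $u'\otimes\rho'$ in that of index $j'$, we have
\[
Q(u\rho,u'\rho')=\int_Buu'\,\tau(\rho,\rho'),\qquad\tau(\rho,\rho')=\pi_*\big(\rho\rho'\xi^{c+N-2}(\sigma_{c-1}\xi-\sigma_ch)\big).
\]

Suppose first that $j+j'>0$. The class $\tau(\rho,\rho')$ has codimension $c+j+j'>c$. By \eqref{eq:segre} and the relation $h\Gamma=0$, it equals $\lambda(\rho,\rho')h^{c+j+j'}$. Here $\lambda$ is a rational bilinear form computed from the $\sigma_i$ alone. If $j<j'$, then $c+j+j'\ge c+2j+1$, and $h^{c+2j+1}$ kills $\Prim^{d-2j}$. So different summands are orthogonal. On the summand of index $j>0$, the form $Q$ is the tensor product of $\lambda|_{R_j}$ with the form $\int_Buu'h^{c+2j}$ on $\Prim^{d-2j}$. The latter is nondegenerate by the hard Lefschetz theorem.

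For $j=j'=0$, the powers of $h$ cancel by the choice of $L$:
\[
\tau(1,1)=\sigma_{c-1}s_c-\sigma_chs_{c-1}=\sigma_{c-1}\mu\Gamma.
\]
So on $\Prim^d$ the form $Q$ is a nonzero multiple of $Q_\Gamma$. Altogether,
\[
\dim K_H(X,L)=e-\operatorname{rank}\big(Q_\Gamma|_{\Prim^d}\big),
\]
where
\[
e=\dim\Prim^d+\sum_{j>0}\dim\Prim^{d-2j}\cdot\dim\rad(\lambda|_{R_j}).
\]
The dimensions of the primitive parts are differences of Betti numbers of $B$. By Theorem \ref{thm:KM}, the integer $e$ is therefore independent of $H$. We conclude by Lemma \ref{lem:form}.
\end{proof}

\section{Homological equivalence for integral Weil cohomologies}\label{sec:proof}
We now prove the main theorem and draw its consequences. We write $\cl_\ell$ for the cycle map of $H_\ell$.

\begin{thm}\label{thm:main}
Let $\ell\ne p$ be an odd prime, let $H$ be an $\ell$-integral Weil cohomology, and let $z$ be a cycle on a smooth projective variety $Y$ over $\bar k$. If $\cl_H(z)=0$, then $\cl_\ell(z)=0$.
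\end{thm}

\begin{proof}
We may assume that $Y$ is connected and that $z$ has pure dimension. Suppose that $\cl_\ell(z)\ne0$. Let $h_Y$ be a very ample class, and let $j\ge0$ be the largest integer with $\cl_\ell(h_Y^jz)\neq0$. After replacing $z$ with $h_Y^jz$, we have
\[
\cl_H(z)=0,\qquad\cl_\ell(z)\ne0,\qquad\cl_\ell(h_Yz)=0.
\]
Let $X$, $L$ and $e$ be attached to $z$ as in Section \ref{sec:cycles}. Proposition \ref{prop:encode} applies to both $H$ and $H_\ell$, and gives
\[
\dim K_\ell(X,L)<e=\dim K_H(X,L).
\]
The variety $X$ has even dimension, and the pair $(X,L)$ is defined over a finite extension of $k$. This contradicts Corollary \ref{cor:kernels}.
\end{proof}

\begin{cor}\label{cor:rank}
Let $H$ be an $\ell$-integral Weil cohomology.
\begin{enumerate}
\item Let $f$ be an algebraic correspondence of pure degree from $X$ to $Y$. Its rank on $H^i_\ell(X)$ is at most its rank on $H^i(X)$.
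\item If $X$ is defined over $k$ and $F$ is semisimple on $H^i(X)$, then $F$ is semisimple on $H^i_\ell(X)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:KM}, there is a correspondence $\pi^i$ which acts as the projector onto degree $i$ in both theories. Let $\rho$ be the rank of $f$ on $H^i(X)$. Let $\epsilon$ be the sum of the graphs of the permutations of $X^{\rho+1}$, weighted by their signs if $i$ is even and unweighted if $i$ is odd. In either theory, $\epsilon$ acts on $H^i(X)^{\otimes(\rho+1)}$ as a nonzero multiple of the projector onto the exterior power. So the correspondence $(f\circ\pi^i)^{\otimes(\rho+1)}\circ\epsilon$ is homologically trivial if and only if $f$ has rank at most $\rho$ in degree $i$. Theorem \ref{thm:main} now gives (1).

For (2), let $P\in\Q[T]$ be the squarefree part of $\det(T-F\mid H^i(X))$, and apply (1) to the correspondence $P(F)$.
\end{proof}

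The same construction expresses the vanishing of an $\ell$-adic cycle class through point counts. Let $z$ be a cycle of dimension $s$ on $Y$. For $0\le j\le s$, let $(X_j,L_j,e_j)$ be attached to $h_Y^jz$ by Proposition \ref{prop:encode}, and choose models of these pairs over a finite field. None of these data depends on $\ell$.

\begin{cor}\label{cor:points}
For every odd prime $\ell\neq p$, we have $\cl_\ell(z)=0$ if and only if
\[
\sum_{\alpha\in\bar\Z_\ell^\times}\kappa_\ell(X_j,L_j,\alpha)=e_j\qquad\text{for }0\le j\le s.
\]
\end{cor}

\begin{proof}
By Theorem \ref{thm:gcd}, the sum is $\dim K_\ell(X_j,L_j)$. If $\cl_\ell(z)=0$, it equals $e_j$ for all $j$ by Proposition \ref{prop:encode}. Otherwise it is smaller than $e_j$ for the largest $j$ with $\cl_\ell(h_Y^jz)\ne0$.
\end{proof}

We end with the reformulation of the Grothendieck--Serre conjecture announced in the introduction. The following construction is a concrete case of the semisimplification studied by Andr\'e and Kahn \cite{AK02}.

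\begin{cons}\label{cons:gr}
Let $X$ be a variety over $\bar k$, with a model over $\F_{q^m}$. Let $N$ be $1/m$ times the logarithm of the unipotent part of its Frobenius on $H^*_\ell(X)$. This operator does not depend on the model. It is a derivation, it commutes with pullbacks and pushforwards, and it kills cycle classes.

Let $M_\bullet$ be the monodromy filtration of $N$ centered at $0$. It is preserved by all maps that commute with $N$, and it is compatible with tensor products and duals \cite[\S1.6]{Del80}. Moreover $\ker N\subset M_0$. Hence
\[
H^*_{\gr}(X)=\bigoplus_j\gr^M_jH^*_\ell(X)
\]
satisfies Poincar\'e duality and the K\"unneth formula, and has cycle classes in $\gr_0^M$. It also satisfies the weak Lefschetz theorem, because the hard Lefschetz theorem provides the restriction maps in question with left inverses that commute with $N$. So $H_\gr$ is a Weil cohomology. Frobenius acts semisimply on it, since $NM_j\subset M_{j-2}$.

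We equip $H_{\gr}^i(X)$ with the graded module of the lattice $H^i(X,\Z_\ell)/\mathrm{torsion}$ for the induced filtration. Condition \eqref{ax:a} of Definition \ref{dfn:integral} is clear. Condition \eqref{ax:b} holds because the steps of the induced filtration are direct summands, and the orthogonal of $M_j$ is $M_{-j-1}$.
\end{cons}

\begin{cor}\label{cor:gr}
Let $\ell\ne p$ be an odd prime. The following are equivalent.
\begin{enumerate}
\item Frobenius acts semisimply on the $\ell$-adic cohomology of every smooth projective variety over a finite field of characteristic $p$.
\item The lattices of Construction \ref{cons:gr} satisfy condition \eqref{ax:c} of Definition \ref{dfn:integral}.
\item There is an $\ell$-integral Weil cohomology on which Frobenius always acts semisimply.
\end{enumerate}
\end{cor}

\begin{proof}
If (1) holds, then $N=0$ and $H_\gr=H_\ell$, so (2) is Example \ref{exm:etale}. If (2) holds, then $H_\gr$ is a theory as in (3). Finally, (3) implies (1) by Corollary \ref{cor:rank}.
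\end{proof}

\end{document}
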